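\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\ind}{\mathbf 1}

\title{Information and Peace in Conflict Escalation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two parties escalate a conflict until one concedes or a random disaster
destroys both payoffs. \citet{SW} show that, with symmetric and independent
private values, a mean-preserving spread of posterior values raises the
probability of peace and each party's ex-ante utility. We give a short proof
of both conclusions, strict inequalities included, under the same
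assumptions. Call the disaster hazard that a party is prepared to bear its
exposure. We show that a mean-preserving spread of values produces a
mean-preserving spread of equilibrium exposures. Peace and utility are
expectations of fixed functions that are convex in each party's exposure, so
both rise. The argument also shows that the gain in utility is at least twice
the gain in the probability of peace.
\end{abstract}

\section{Introduction}\label{sec:intro}

A party to a crisis must decide how much risk of catastrophe to run before
backing down. The decision depends on what victory is worth, and the party
may know this only roughly. When both sides learn more about their own
stakes, each may discover that the dispute matters less than it thought, or
that it matters more. Which discovery has the greater effect on the chance
of a peaceful ending?

\citet{SW} answer this question in a war of attrition with a random disaster
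threshold. Better information spreads each party's posterior value while
preserving its mean. Their main result is that every nontrivial spread,
applied to both parties, strictly raises the probability of peace and each
party's ex-ante utility.

The difficulty is that a spread changes both the distribution of types and
the strategy they play. Sorokin and Winter meet it by interpolating between
the two quantile functions. They differentiate the equilibrium probability of
peace along the path, exchange integrals, integrate by parts, and bound the
resulting kernel. Welfare takes a second calculation of the same kind, with a
different kernel.

We replace both calculations with one comparison. Let $B_i$ be the disaster
hazard that party $i$ plans to bear in equilibrium, its \emph{exposure}. The
probability of peace and a party's utility can be written as
\[
q=E\bigl[\max\{e^{-B_1},e^{-B_2}\}\bigr],
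\qquad
\overline U=q+E\bigl[e^{-B_2}(B_1-B_2)^+\bigr].
\]
Values do not appear in these formulas, and the functions being averaged are
convex in each exposure. It is therefore enough to show that \emph{spreading
the values spreads the exposures}.

That step takes one chain of inequalities. In equilibrium, the expected
exposure in excess of any level equals the expected value carried by the
types who outlast that level. If the spread reduced this quantity anywhere,
look at the level where the reduction is largest. The same fraction of types
outlasts that level before and after the spread. But a spread cannot reduce
the value carried by a given top fraction of types, so there is no reduction.

The comparison needs no interpolation, no differentiation under an integral,
and no kernel estimate. It proves Theorems~1 and~2 and Proposition~4 of
\citet{SW} in full. To keep the paper self-contained, we also derive the
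selected equilibrium from the primitives.

\subsection*{Related literature}

The model, the hazard scale, and the results that we reprove are due to
\citet{SW}, whose proof is the only earlier one we know. They also split
utility into a peace term and an allocation term, and observe that mean
exposure equals mean value. Our contribution is to order the entire
distribution of a party's exposure and to derive both theorems from that
ordering. Their model builds on the analysis of brinkmanship in
\citet{Schelling} and \citet{Nalebuff}.

On the hazard scale, the equilibrium strategy is that of the classical war
of attrition with private values \citep{BCM,MW,KM}. Selection by types who
never concede follows \citet{NR}. Our derivation of the equilibrium uses the
standard arguments of that literature \citep{FT,PS}, including the integral
that \citet{CM} call the hazard potential. We claim no novelty for this part.

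A related literature asks how orders on values pass to bids. \citet{HK}
study likelihood-ratio changes in first-price and all-pay auctions, and
\citet{Ding} shows that first-order dominance passes from a bidder's values
to its bids in the two-bidder all-pay auction. Our comparison concerns the
convex order \citep{RS}, whose interpretation as information comes from
\citet{Blackwell} and \citet{GP}. Its limiting case with uninformed parties
corresponds to a familiar fact: a lifetime with decreasing hazard rate is a
spread of the exponential lifetime with the same mean \citep{BP}.

The tools are standard as well. Testing the convex order with the functions
$(z-b)^+$ and replacing independent variables one at a time are textbook
devices \citep{SS}. Examining the point of largest violation is the usual
comparison argument for differential equations.

Section~\ref{sec:model} sets out the game and its equilibrium.
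Section~\ref{sec:info} states the comparisons, and
Section~\ref{sec:discussion} discusses their scope. Proofs are in the
Appendix.

\section{Model and equilibrium}\label{sec:model}

\subsection{Values, exposure, and payoffs}

Each of two risk-neutral parties, $i=1,2$, has a benefit $\widetilde\theta_i$
from prevailing and sees a private signal $s_i$ about it. Its \emph{type} is
the posterior value $\theta_i=E[\widetilde\theta_i\mid s_i]$. Benefits and
signals are independent across parties, and both types have distribution $F$.

Each party picks an escalation level $a_i$ at which to concede. Disaster
strikes at an unobserved level $T$ with distribution $G$. If
$T<\min\{a_1,a_2\}$, both parties get $0$. Otherwise there is \emph{peace}:
the party with the lower level gets $1$, and the other party $j$ gets
$1+\widetilde\theta_j$. A fair coin breaks ties. We keep the conditions of
\citet{SW}.

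\begin{assumption}[Regularity]\label{ass}
\emph{(a)} The support of $F$ is an interval
$[\underline\theta,\bar\theta]$ with
$0\leq\underline\theta<\bar\theta<\infty$, and $F$ has a density $f$,
continuous and positive on $(\underline\theta,\bar\theta)$.

\emph{(b)} The threshold $T$ is independent of all benefits and signals, and
has a continuous positive density on its support $[0,\infty)$.
\end{assumption}

The \emph{exposure} of a level $a$ is $b=-\log(1-G(a))$. Levels and exposures
correspond one to one, so we let the parties choose exposures. Exposure $b$
is reached without disaster with probability $e^{-b}$.

\subsection{Equilibrium selection}

The game has many equilibria, and the comparison refers to the one selected
as follows. Let each party independently be \emph{ordinary} with probability
$c<1$, and otherwise a \emph{wild type} who never concedes. The
\emph{selected equilibrium} is the limit of equilibrium play as $c\uparrow1$.

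\begin{proposition}[Selected equilibrium]\label{prop:eq}
For each $c\in(0,1)$, the perturbed game has a unique equilibrium, up to null
sets of types. In the limit $c\uparrow1$, type $x$ of either party chooses
the exposure
\begin{equation}\label{eq:beta}
\beta_F(x)=\int_{\underline\theta}^x\frac{zf(z)}{1-F(z)}\,dz.
\end{equation}
This strategy is an equilibrium of the unperturbed game. It maps
$[\underline\theta,\bar\theta)$ continuously and strictly increasingly onto
$[0,\infty)$.
\end{proposition}

Write $B_i=\beta_F(\theta_i)$, dropping the subscript for a generic party,
and let $S(b)=\Pr(B>b)$. Since $S(\beta_F(x))=1-F(x)$, the function $S$ is
continuous and strictly decreasing. Differentiating gives
\begin{equation}\label{eq:foc}
S(b)=-xS'(b)\qquad\text{at }b=\beta_F(x)>0.
\end{equation}
For the type about to concede, the risk of waiting equals the expected gain
from outlasting the opponent.

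\subsection{Peace and utility}

Define the \emph{expected excess exposure}
\[
N(b)=E[(B-b)^+]=\int_b^\infty S(t)\,dt.
\]
For $b=\beta_F(x)$, the substitution $t=\beta_F(z)$ and \eqref{eq:beta} turn
this integral into $\int_x^{\bar\theta}zf(z)\,dz$. We have proved the identity
on which the argument rests.

\begin{obs}[Excess exposure equals remaining value]\label{obs}
For every $b\geq0$,
\begin{equation}\label{eq:tail}
N(b)=E[\theta\,\ind\{B>b\}].
\end{equation}
\end{obs}

In particular, $E[B]=N(0)=E[\theta]$. The confrontation ends at the smaller
exposure, so the probability of peace is
\begin{equation}\label{eq:q}
q[F]=E\bigl[e^{-\min\{B_1,B_2\}}\bigr].
\end{equation}
Party 1 receives $1$ whenever there is peace, and its benefit in addition if
it prevails. Its ex-ante utility, which is also party 2's, is therefore
$q[F]+E[e^{-B_2}\theta_1\ind\{B_1>B_2\}]$. Conditioning on $B_2$ and applying
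\eqref{eq:tail} with $b=B_2$ removes the value from this expression:
\begin{equation}\label{eq:U}
\overline U[F]=q[F]+E\bigl[e^{-B_2}(B_1-B_2)^+\bigr].
\end{equation}

\section{Information, peace, and welfare}\label{sec:info}

\subsection{Information and peace}

We compare two distributions $F^0$ and $F^1$, possibly with different
supports. A superscript $k\in\{0,1\}$ marks the types and equilibrium objects
that arise when both parties have distribution $F^k$. Recall that $F^1$ is a
\emph{mean-preserving spread} of $F^0$ if
$E[\varphi(\theta^1)]\geq E[\varphi(\theta^0)]$ for all convex $\varphi$. The
spread is \emph{nontrivial} if $F^1\neq F^0$.

\begin{theorem}[Peace; \citealp{SW}]\label{thm:peace}
Let $F^0$ and $F^1$ satisfy Assumption~\ref{ass}(a), and let $F^1$ be a
mean-preserving spread of $F^0$. Then $q[F^1]\geq q[F^0]$, with strict
inequality if the spread is nontrivial.
\end{theorem}

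Our proof rests on the following proposition, which says that $B^1$ is a
mean-preserving spread of $B^0$.

\begin{proposition}[Spreading values spreads exposures]\label{prop:spread}
Under the hypotheses of Theorem~\ref{thm:peace}, every Lipschitz convex
function $\varphi$ on $[0,\infty)$ satisfies
\[
E[\varphi(B^1)]\geq E[\varphi(B^0)].
\]
The inequality is strict if $\varphi$ is strictly convex and the spread is
nontrivial.
\end{proposition}

The proposition already accounts for the change of strategy. What remains is
that one concession suffices for peace. Given the two exposures, peace has
probability $\max\{e^{-B_1},e^{-B_2}\}$. This is convex in each exposure, so
spreading either one raises its expectation. The same reasoning applies to
any decreasing convex function of the exposure at the first concession,
$Z=\min\{B_1,B_2\}$.

\begin{proposition}[Exposure at the first concession; \citealp{SW}]
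\label{prop:first}
Under the hypotheses of Theorem~\ref{thm:peace}, every continuously
differentiable, nonincreasing, convex function $\Phi$ on $[0,\infty)$
satisfies $E[\Phi(Z^1)]\geq E[\Phi(Z^0)]$. The inequality is strict if
$\Phi'<0$ everywhere and the spread is nontrivial.
\end{proposition}

\subsection{Information and welfare}

The allocation term in \eqref{eq:U} is also convex in each exposure, so
welfare needs no new calculation.

\begin{theorem}[Welfare; \citealp{SW}]\label{thm:welfare}
Under the hypotheses of Theorem~\ref{thm:peace},
$\overline U[F^1]\geq\overline U[F^0]$, with strict inequality if the spread
is nontrivial.
\end{theorem}

The argument also compares the sizes of the two gains. The following bound
is not needed for either theorem.

\begin{corollary}[Utility gains twice as much]\label{cor}
Under the hypotheses of Theorem~\ref{thm:peace},
\[
\overline U[F^1]-\overline U[F^0]\geq2\bigl(q[F^1]-q[F^0]\bigr).
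\]
\end{corollary}

\section{Discussion}\label{sec:discussion}

As \citet{SW} point out, Jensen's inequality does not apply directly to
values, because the map from values to outcomes moves with their
distribution. The map from exposures to outcomes does not move.
Proposition~\ref{prop:spread} carries the convex order from values to
exposures, and convexity then does the rest. Since \eqref{eq:beta} is also
the symmetric bid function of the war of attrition with linear costs, the
proposition orders bids in that game too.

Independence and symmetry both matter. Independence lets us replace one
party's exposure at a time. Symmetry gives Observation~\ref{obs}: a party's
rate of concession is set by the value of the \emph{opponent's} marginal
type, and under symmetry the two marginal types coincide. We therefore do
not address the separate results of \citet{SW} on improving only one party's
information.

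\section*{Appendix}

The first part verifies that the refinement selects the classical strategy
\eqref{eq:beta}. A reader who accepts that formula can go directly to the
second part, which contains the whole information comparison.

\subsection*{Model and equilibrium}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
Fix $c<1$ and an equilibrium, possibly mixed. In this proof, $B_j$ is party
$j$'s exposure in the perturbed game, equal to $\infty$ for a wild type, and
$S_j(b)=\Pr(B_j>b)\geq1-c$. Type $\theta$ of the other party $i$ obtains
$1-C_j(b)+\theta W_j(b)$ from exposure $b$, where
\[
C_j(b)=\int_0^be^{-t}S_j(t)\,dt,\qquad
W_j(b)=E\Bigl[e^{-B_j}\bigl(\ind\{B_j<b\}+\tfrac12\ind\{B_j=b\}\bigr)\Bigr].
\]
The cost $C_j$ is continuous and strictly increasing. The winning probability
$W_j$ is nondecreasing and at most one.

\medskip\noindent\textbf{1. A common range.}
Ordinary exposures are bounded. Indeed, moving from $b$ to $b+1$ or beyond
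costs at least $(1-c)(1-e^{-1})e^{-b}$. It gains at most
$\bar\theta e^{-b}\Pr(b\leq B_j<\infty)$, which is smaller for large $b$.

There is no atom at any $b\in(0,\infty)$. Suppose that $B_j$ has one. Any type
of $i$ that chooses at least $b/2$ has $\theta\geq C_j(b/2)>0$, because
exposure zero pays at least one. For small $\varepsilon$, all such types
strictly prefer $b+\varepsilon$ to every point of $[b-\varepsilon,b]$. Then
$B_i$ has no mass on that interval, and $j$ strictly prefers $b-\varepsilon$
to $b$, a contradiction. Nor can both parties have an atom at zero, since any
positive type would rather outlast the other's atom.

If $B_j$ has no mass on an open interval, then $W_j$ is constant there, and
no point of the interval is optimal for $i$. The two supports thus agree on
$(0,\infty)$. If they omit an interval $(a,b)$, continuity of $W_j$ at $b$
makes all types strictly prefer $(a+b)/2$ to every point of some neighborhood
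of $b$. They therefore omit $b$ as well. Hence ordinary exposures have a
common support $[0,\bar b]$ with $\bar b>0$, and
$S_1(\bar b)=S_2(\bar b)=1-c$.

\medskip\noindent\textbf{2. The first-order condition.}
If a type weakly prefers $b$ to $a<b$, then $W_j(b)>W_j(a)$, so every higher
type strictly prefers $b$. Strategies are therefore nondecreasing, and the
type of $i$ that concedes at $b\in(0,\bar b]$ is
\[
x_i(b)=F^{-1}\bigl((1-S_i(b))/c\bigr)>0.
\]
This function is continuous, and by continuity every such $b$ is optimal for
$x_i(b)$. For $0<a<b\leq\bar b$, optimality gives
\[
x_i(a)\,[W_j(b)-W_j(a)]\leq C_j(b)-C_j(a)\leq x_i(b)\,[W_j(b)-W_j(a)].
\]
Thus $W_j$ is continuously differentiable, with $x_iW_j'=C_j'$. Since
$dW_j=-e^{-b}\,dS_j$, this says that $S_j'=-S_j/x_i$.

\medskip\noindent\textbf{3. Symmetry.}
For $s\in[1-c,1)$, define the strictly increasing function
\[
\Lambda(s)=\int_{1-c}^s\frac{dr}{r\,F^{-1}((1-r)/c)}.
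\]
Both $\Lambda(S_1(b))$ and $\Lambda(S_2(b))$ have derivative
$-1/(x_1(b)x_2(b))$ and vanish at $\bar b$. Hence $S_1=S_2$, and neither
party has an atom at zero. The common strategy $\beta_c$ satisfies
$S_j(\beta_c(x))=1-cF(x)$. Differentiating and using Step~2 yields
\[
\beta_c(x)=\int_{\underline\theta}^x\frac{c\,zf(z)}{1-cF(z)}\,dz.
\]

\medskip\noindent\textbf{4. Existence and the limit.}
Conversely, let $j$ play $\beta_c$, where now $c\in(0,1]$. Type $\theta$'s
payoff is continuous in $b$. Its derivative is
$e^{-b}S_j(b)[\theta/\beta_c^{-1}(b)-1]$ inside the range of $\beta_c$, and it
decreases beyond that range. So $\beta_c(\theta)$ is a best response. By
monotone convergence, $\beta_c\uparrow\beta_F$ as $c\uparrow1$. Finally,
$\beta_F$ is finite, continuous, and strictly increasing on
$[\underline\theta,\bar\theta)$. It is unbounded, since for any interior
$x_0<x$ it is at least $x_0\log\frac{1-F(x_0)}{1-F(x)}$.
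\end{proof}

\subsection*{Information, peace, and welfare}

We first compare expected excess exposures under the two distributions.

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
The function $N^0-N^1$ has derivative $S^1-S^0$ and tends to zero at
infinity. It vanishes at zero because the mean values agree. If it is
positive anywhere, it therefore has a positive maximum at some $b>0$, where
$S^0(b)=S^1(b)=:s$. Let $x$ be the type that concedes at $b$ under $F^1$, so
that $\{B^1>b\}=\{\theta^1>x\}$. Using \eqref{eq:tail} at both ends,
\begin{align*}
N^0(b)-xs&=E[(\theta^0-x)\ind\{B^0>b\}]\\
&\leq E[(\theta^0-x)^+]\leq E[(\theta^1-x)^+]=N^1(b)-xs.
\end{align*}
This contradicts $N^0(b)>N^1(b)$. Hence $N^1\geq N^0$ everywhere.

A Lipschitz convex $\varphi$, with right derivative $\varphi'$, can be written
as $\varphi(z)=\varphi(0)+\varphi'(0)z+\int_{(0,\infty)}(z-b)^+\,d\varphi'(b)$.
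Since $E[B^1]=E[B^0]$,
\[
E[\varphi(B^1)]-E[\varphi(B^0)]=\int_{(0,\infty)}(N^1-N^0)\,d\varphi'\geq0.
\]
By \eqref{eq:foc}, $\theta=-S(B)/S'(B)$ almost surely, so the distribution of
exposure determines $F$. A nontrivial spread thus has $N^1\neq N^0$, and by
continuity $N^1>N^0$ on an interval. The integral is then positive if
$\varphi$ is strictly convex.
\end{proof}

To pass from one exposure to two, we replace them one at a time. Take
$B_1^0,B_2^0,B_1^1,B_2^1$ to be independent.

\begin{lemma}[One party at a time]\label{lem}
Under the hypotheses of Theorem~\ref{thm:peace}, let $h(a,b)$ have at most
linear growth and be Lipschitz and convex in each argument when the other is
fixed. Then
\[
E[h(B_1^1,B_2^1)]\geq E[h(B_1^0,B_2^1)]\geq E[h(B_1^0,B_2^0)].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem}]
Apply Proposition~\ref{prop:spread} conditionally on $B_2^1$ for the first
inequality, and conditionally on $B_1^0$ for the second.
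\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
The function $\Phi$ is Lipschitz because $\Phi'(0)\leq\Phi'\leq0$. So
Lemma~\ref{lem} applies to
\[
h(a,b)=\Phi(\min\{a,b\})=\max\{\Phi(a),\Phi(b)\},
\]
which gives the weak inequality. The second inequality of the lemma compares
$E[\varphi(B_2^1)]$ with $E[\varphi(B_2^0)]$, where
\[
\varphi(b)=E[h(B_1^0,b)]=\Phi(0)+\int_0^b\Phi'(t)S^0(t)\,dt.
\]
If $\Phi'<0$, then $-\varphi'=|\Phi'|S^0$ is bounded and strictly decreasing.
Thus $\varphi$ is Lipschitz and strictly convex, and
Proposition~\ref{prop:spread} makes the inequality strict for a nontrivial
spread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peace}]
By \eqref{eq:q}, this is the case $\Phi(z)=e^{-z}$ of
Proposition~\ref{prop:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
The function $h(a,b)=e^{-b}(a-b)^+$ lies between $0$ and $a$ and is Lipschitz
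in each argument. It is convex in $a$. It is convex in $b$ as a product of
two nonnegative, nonincreasing, convex functions. By Lemma~\ref{lem}, the
spread weakly raises the second term in \eqref{eq:U}.
Theorem~\ref{thm:peace} handles the first term and supplies strictness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:q}, \eqref{eq:U}, and symmetry,
$\overline U[F]-2q[F]=E[h(B_1,B_2)]$ for the symmetric function
\[
h(a,b)=e^{-\min\{a,b\}}\bigl(\tfrac12|a-b|-1\bigr).
\]
Its derivative in $a$ is $\frac12e^{-\min\{a,b\}}[1-(b-a)^+]$, which is
bounded and nondecreasing in $a$. Lemma~\ref{lem} therefore applies.
\end{proof}

\end{document}
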